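\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Large $2$-girth from even walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dotterrer, Guth, and Kahle proved that for $0<\alpha<1/2$ there are $2$-complexes with $n$ vertices, $n^{2+\alpha}$ faces, and $2$-girth at least $n^{2-2\alpha-\eps}$. We give a short, self-contained proof. It yields $2$-girth at least $2^{-18}n^{2-2\alpha}$, which is best possible up to the constant.

The proof records a minimal $2$-cycle as a triangulated polygon whose boundary walk uses every edge an even number of times. No enumeration of surfaces is needed.
\end{abstract}

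\section{Introduction}

This paper concerns dense $2$-dimensional simplicial complexes without small cycles. The {\it $2$-girth} of a complex is the least number of faces in a non-zero $2$-cycle with $\Z/2$ coefficients. Write $g_2(n,m)$ for the largest $2$-girth among $2$-complexes with $n$ vertices and at least $m$ faces.

A graph with $n$ vertices and $2n$ edges already has a cycle of length $O(\log n)$. In dimension two, large girth survives much longer. It follows from the work of Aronshtam, Linial, \L{}uczak, and Meshulam \cite{ALLM} that $g_2(n,Kn^2)\ge c_Kn^2$ for each fixed $K$. Dotterrer, Guth, and Kahle \cite{DGK} showed that if $0<\alpha<1/2$, $\eps>0$, and $n$ is large, then
\begin{equation}\label{eq:DGK}
n^{2-2\alpha-\eps}\le g_2(n,n^{2+\alpha})\le 4n^{2-2\alpha}.
\end{equation}
For $\alpha>1/2$ the $2$-girth is bounded, by an argument of S\'os, Erd\H{o}s, and Brown \cite{SEB}.

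The upper bound in (\ref{eq:DGK}) comes from a dimension count in a random induced subcomplex. The lower bound is the main theorem of \cite{DGK}. We prove it in the following stronger form.

\vskip10pt

{\bf \noindent Theorem \ref{thm:exist}.}
If $n^2\le m\le 2^{-9}n^{5/2}$, then
$$g_2(n,m)>2^{-18}\,n^6/m^2.$$

\vskip10pt

Take $m=n^{2+\alpha}$ with $0<\alpha<1/2$. The hypothesis holds for large $n$, and the conclusion reads $g_2(n,m)>2^{-18}n^{2-2\alpha}$. This exceeds $n^{2-2\alpha-\eps}$ as soon as $n^\eps\ge2^{18}$.

The construction is that of \cite{DGK}: choose faces at random, and then remove a face from each small inclusion-minimal cycle. All of the difficulty lies in counting these cycles. Dotterrer, Guth, and Kahle resolve each cycle into a closed surface, and bound the number of surfaces with given numbers of faces and vertices by a delicate study of gluings. We replace this by a direct estimate.

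\vskip10pt

{\bf \noindent Theorem \ref{thm:count}.}
For $f\ge4$, the number of inclusion-minimal $2$-cycles with $f$ faces and with vertices in $\{1,\dots,n\}$ is at most
$$4n(n+3f)\left(8\sqrt{n+3f}\right)^f.$$

\vskip10pt

The idea is to lay out the faces of a minimal cycle as a triangulated polygon, and never to glue the sides back together. The polygon has at most $4^f$ possible shapes. Every vertex appears on its boundary, and the boundary walk traverses each edge an even number of times. Walks of this kind are familiar from Wigner's moment method, and a short weighting argument shows that they have about $\sqrt{n+f}$ choices per step.

Theorem \ref{thm:exist} is deduced from Theorem \ref{thm:count} in Section \ref{sec:girth}, and Theorem \ref{thm:count} is proved in Sections \ref{sec:polygons} and \ref{sec:walks}. The only outside fact used is the Catalan count of triangulations of a polygon. The surface count of \cite{DGK} and their lower bound on filling areas then come out as corollaries, both without loss in the exponent (Theorems \ref{thm:surfaces} and \ref{thm:fill}). Section \ref{sec:earlier} describes the origins of the ingredients.

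\section{Notation and Concepts}

Let $[n]=\{1,\dots,n\}$. An {\it edge} is a $2$-element subset of $[n]$, and a {\it face} is a $3$-element subset. Coefficients are always in $\Z/2$, so we identify a chain with its support.

\begin{defn}
The {\it boundary} $\partial c$ of a set $c$ of faces consists of the edges which lie in an odd number of faces of $c$. We call $c$ a {\it cycle} if $\partial c=0$. A non-zero cycle is {\it minimal} if no non-empty proper subset of it is a cycle. Let $Z(n,f)$ be the number of minimal cycles on $[n]$ with $f$ faces.
\end{defn}

Every non-zero cycle contains a minimal one. It also has at least four faces, since each of its faces has a different neighbor across each of its three edges.

\begin{defn}
A {\it walk} of length $\ell$ is a sequence $x_0,\dots,x_\ell$ in $[n]$ with consecutive terms distinct. It is {\it even} if $x_\ell=x_0$ and every edge is traversed an even number of times, counting both directions together.
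\end{defn}

\section{Complexes with large girth}\label{sec:girth}

\begin{thm}\label{thm:exist}
If $n^2\le m\le 2^{-9}n^{5/2}$, then there is a $2$-complex with $n$ vertices, at least $m$ faces, and $2$-girth greater than $2^{-18}n^6/m^2$.
\end{thm}

We use the Linial--Meshulam complex $Y(n,p)$ of \cite{LM}, which contains all edges on $[n]$ and contains each face independently with probability $p$. We also use the bound
\begin{equation}\label{eq:count}
Z(n,f)\le 4n(n+3f)\left(8\sqrt{n+3f}\right)^f,
\end{equation}
which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Put $g=2^{-18}n^6/m^2$ and $p=16m/n^3$, so that $p\sqrt g=1/32$. The hypothesis gives $g\ge n\ge2^{18}$. For $f\le g$ we therefore have
$$8p\sqrt{n+3f}\le16p\sqrt g=1/2.$$
By (\ref{eq:count}), the expected number of minimal cycles in $Y(n,p)$ with at most $g$ faces is
$$\sum_{4\le f\le g}Z(n,f)p^f\le4n\sum_{f\ge4}(n+3f)2^{-f}=\frac{n(n+15)}2\le m.$$
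The expected number of faces is $p\binom n3\ge pn^3/8=2m$. So in some outcome the faces outnumber these cycles by at least $m$. Remove one face from each of these cycles. At least $m$ faces remain, and every remaining non-zero cycle has more than $g$ faces.
\end{proof}

\section{Counting minimal cycles}\label{sec:count}

\begin{thm}\label{thm:count}
The bound (\ref{eq:count}) holds for all $n$ and all $f\ge4$.
\end{thm}

\subsection{Cycle counts from counting polygons}\label{sec:polygons}

Take a convex polygon with $f+2$ corners, numbered in cyclic order, and divide it by diagonals into $f$ triangles. Label the corners by elements of $[n]$ so that each triangle has three different labels. Labels may otherwise repeat. We call the result a {\it labeled polygon} $P$.

Each triangle of $P$ carries a face, and we let $c(P)$ be the mod $2$ sum of these faces. Reading the labels once around $P$ gives a closed walk of length $f+2$, the {\it boundary walk}. A diagonal lies in two triangles and a side lies in one. Hence $\partial c(P)$ is the set of edges which the boundary walk traverses an odd number of times. In particular, if $c(P)$ is a cycle then the boundary walk is even.

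\begin{lem}\label{lem:polygon}
Every minimal cycle $z$ with $f$ faces equals $c(P)$ for some labeled polygon $P$ with $f$ triangles.
\end{lem}

\begin{proof}
Begin with a single triangle carrying any face of $z$. Suppose that the triangles of $P$ carry $j<f$ distinct faces of $z$. By minimality $c(P)$ is not a cycle, so there is an edge $xy\in\partial c(P)$, and some side of $P$ is labeled $xy$. This edge lies in an odd number of faces of $c(P)$ and in an even number of faces of $z$. So $z$ has a face $xyu$ which is not yet used. Attach a triangle to that side, and label the new corner $u$. Repeat until $j=f$.
\end{proof}

\begin{lem}\label{lem:walks}
There are at most $n\left(2\sqrt{n+2\ell}\right)^\ell$ even walks of length $\ell$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:count} assuming Lemma \ref{lem:walks}]
Let $N(n,f)$ be the number of labeled polygons with $f$ triangles whose boundary walk is even. By Lemma \ref{lem:polygon}, $Z(n,f)\le N(n,f)$. A labeled polygon is determined by its triangulation and its boundary walk, and there are $\frac1{f+1}\binom{2f}f\le4^f$ triangulations. Since $2(f+2)\le3f$, Lemma \ref{lem:walks} gives
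\begin{equation}\label{eq:N}
N(n,f)\le4^f\,n\left(2\sqrt{n+3f}\right)^{f+2},
\end{equation}
and this is the right side of (\ref{eq:count}).
\end{proof}

\subsection{Even walks}\label{sec:walks}

We give the walks non-negative weights with a small total, in such a way that all even walks have the same weight.

\begin{proof}[Proof of Lemma \ref{lem:walks}]
Put $L=n+2\ell$. At any moment during a walk, call an edge {\it open} if it has been traversed an odd number of times so far, and let $d(y)$ be the number of open edges at the vertex $y$. Each step either opens or closes an edge. Give a step from $x$ to $y$ the weight
$$\frac{d(y)+1}{2L}\quad\text{if it opens }xy,\qquad\qquad\frac1{2d(x)}\quad\text{if it closes }xy,$$
where $d$ is evaluated just before the step. The weight of a walk is the product of the weights of its steps.

During a walk of length $\ell$ at most $\ell$ edges are open, so $\sum_y(d(y)+1)\le L$. Thus at each moment the available opening steps have total weight at most $1/2$. So do the $d(x)$ available closing steps. There are $n$ starting points, and so the walks of length $\ell$ have total weight at most $n$. It remains to show that every even walk of length $\ell$ has weight exactly $(2\sqrt L)^{-\ell}$.

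An even walk starts and ends with no open edges, so exactly $\ell/2$ of its steps are opening steps. Its weight is therefore
$$(2\sqrt L)^{-\ell}\prod_{y\in[n]}\ \prod_{j\ge1}j^{\,a(y,j)-b(y,j)},$$
where $a(y,j)$ counts the arrivals at $y$ which raise $d(y)$ from $j-1$ to $j$, and $b(y,j)$ counts the departures from $y$ which lower $d(y)$ from $j$ to $j-1$. We claim that $a(y,j)=b(y,j)$.

Arrivals at $y$ and departures from $y$ alternate. Each of them changes the parity of $d(y)$, and no other step changes $d(y)$. So the arrivals all occur when $d(y)$ has one parity, and the departures all occur when it has the other. Consequently, either all rises from $j-1$ to $j$ are arrivals and all falls from $j$ to $j-1$ are departures, or the reverse is true. In the first case $a(y,j)=b(y,j)$, because $d(y)$ starts and ends at $0$ and so makes these rises and falls equally often. In the second case $a(y,j)=b(y,j)=0$.
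\end{proof}

This completes the proof of Theorem \ref{thm:count}, and hence of Theorem \ref{thm:exist}.

\subsection{Surface counts from counting polygons}

Let $T(f,w)$ be the set of isomorphism types of connected closed triangulated surfaces, orientable or not, with $f$ faces and $w$ vertices. The key estimate of \cite{DGK} is that $|T(f,w)|\le C_\delta^ff^{f/2}w^{-(1-\delta)w}$ for each $\delta>0$. We did not need it, but it follows from (\ref{eq:N}), even with $\delta=0$.

\begin{thm}\label{thm:surfaces}
For all $f$ and $w$, we have $|T(f,w)|\le200^ff^{f/2}w^{-w}$.
\end{thm}

\begin{proof}
Take a surface in $T(f,w)$ and identify its vertex set with $[w]$. Each vertex lies in at least three faces, so $4\le w\le f$. The faces form a minimal cycle, because each edge lies in exactly two faces and the dual graph is connected. Lemma \ref{lem:polygon} gives a labeled polygon for this cycle, and all $w$ labels occur in it. Permuting the labels yields $w!$ different polygons with even boundary walks, each of which determines the isomorphism type of the surface. By (\ref{eq:N}),
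$$w!\,|T(f,w)|\le N(w,f)\le16f^2\,16^ff^{f/2}\le64^ff^{f/2}.$$
Finally, $w!\ge e^{-w}w^w\ge e^{-f}w^w$ and $64e<200$.
\end{proof}

\section{Comments}

\subsection{Filling areas}

Let $A$ be the least number of faces in a chain of $Y(n,p)$ whose boundary is the triangle $123$, with $A=\infty$ if there is no such chain. For $p=n^{\alpha-1}$ and $0\le\alpha<1/2$, it is shown in \cite{DGK} that $A\ge n^{2-2\alpha-\eps}$ with high probability. Here too the $\eps$ can be removed.

\begin{thm}\label{thm:fill}
If $0<p\le2^{-5}n^{-1/2}$, then $A>2^{-10}p^{-2}-1$ with probability $1-O(p)$.
\end{thm}

\begin{proof}
Put $g=2^{-10}p^{-2}\ge n$. The face $\sigma=123$ is present with probability $p$. Suppose that it is absent, and that $c$ is a smallest filling. Then $c+\sigma$ is a minimal cycle. Otherwise it would split into two disjoint non-zero cycles, and the one avoiding $\sigma$ could be removed from $c$.

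By symmetry, $fZ(n,f)/\binom n3$ minimal cycles with $f$ faces contain $\sigma$. As before, $8p\sqrt{n+3f}\le1/2$ for $f\le g$. We apply this to all but two of the $f$ factors in (\ref{eq:count}). The probability that $A\le g-1$ is then at most
$$p+\sum_{4\le f\le g}\frac{fZ(n,f)}{\binom n3}\,p^{f-1}\le p+\frac{2^{10}np}{\binom n3}\sum_{f\ge4}f(n+3f)^22^{-f}=O(p).\qedhere$$
\end{proof}

\subsection{Comparison with earlier work}\label{sec:earlier}

The closest earlier work is \cite{DGK}, from which we take the random construction and the focus on minimal cycles. The count there passes through surfaces, their automorphism groups, and a potential function on partial gluings. It is then applied separately to small, intermediate, and large cycles. Lemmas \ref{lem:polygon} and \ref{lem:walks} replace the count, and a single sum replaces the three ranges. That sum has the same form as in Linial's construction of complexes without $2$-spheres, recounted in \cite{NP}, where Tutte's enumeration of spheres plays the part of Theorem \ref{thm:count}. Small dense subcomplexes of $Y(n,p)$ were counted earlier in \cite{ALLM}. According to \cite{DGK}, that count gives $2$-girth of order $n^{2-16\alpha}$. Benjamini, Lubetzky, and Peled \cite{BLP} later studied weighted fillings, again through surfaces of arbitrary genus.

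Cutting a surface open to a polygon is classical. Trees of simplices were used for enumeration by Durhuus and J\'onsson \cite{DJ} and by Benedetti and Ziegler \cite{BZ}. For orientable surfaces, Theorem \ref{thm:surfaces} is known up to the constant. It follows from the asymptotics of Budzinski and Louf \cite{BL}, and Lions \cite{Lions} derives a bound of this strength from spanning trees and the enumeration of one-face maps. One could shorten \cite{DGK} along those lines. This would still require resolving cycles into surfaces, enumerating one-face maps, including non-orientable ones, and summing over the genus and the vertex labels. These steps disappear here because we count only the labels on the boundary of the polygon, and never the ways of pairing its sides.

Even walks go back to Wigner \cite{Wigner}, and encodings of them by types of steps were developed by F\"uredi and Koml\'os \cite{FK}. The number of even walks of length $\ell$ is the expected trace of $M^\ell$, where $M$ is a symmetric matrix of random signs with zero diagonal. So Lemma \ref{lem:walks}, with an unspecified constant in place of the leading $2$, also follows from the standard tail bound for $\|M\|$ (see \cite[Section 4.4]{Vershynin}). We claim no novelty for that estimate. The proof given above, whose weights resemble those of a P\'olya urn, makes the argument independent of it. What is new, to our knowledge, is the reduction of the $2$-girth problem to even walks.

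\end{document}
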